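\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Halt}{\mathcal H}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title{Domains of holomorphy cannot be recognized up to isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No algorithm decides whether a smoothly bounded domain in $\C^2$ is isotopic to a domain of holomorphy, or whether a compact 4-manifold admits a Stein structure. This holds even for a family of domains whose boundaries and exteriors have fixed diffeomorphism types, and whose finite covers have the homology of the corresponding covers of one Stein domain. Isotopy to a strictly pseudoconvex domain in $\C^2$ is exactly as hard as the halting problem, so no effective system of obstructions to it is complete. Isotopy to a domain of holomorphy is also undecidable in $\C^n$ for every $n>2$.
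\end{abstract}
\maketitle

\section{Introduction}

A smoothly bounded domain in $\C^n$ is a \emph{domain of holomorphy}, that is, a Stein open subset, precisely when the Levi form of its boundary is nonnegative. For a domain cut out by a rational polynomial, this condition can be checked mechanically. It depends on the exact shape of the domain, however. The corresponding topological problem asks which domains can be moved by an isotopy until they satisfy it.

This problem has a well-developed theory. Andreotti and Frankel \cite{AF} showed that a Stein $n$-manifold has the homotopy type of an $n$-dimensional complex. Eliashberg \cite{E} proved a converse in terms of handle decompositions, with an additional condition on framings when $n=2$; see also \cite{CE}, \cite{G1}. Gompf obtained ambient criteria in that dimension. An open subset of a complex surface can be made Stein by a smooth isotopy exactly when its almost-complex structure is homotopic to a Stein structure \cite[Theorem~1.1]{G2}. It can be made Stein by a topological isotopy exactly when it is homeomorphic to the interior of a \emph{2-handlebody}, a handlebody with all indices at most 2 \cite[Corollary~1.2]{G3}.

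Applying these criteria involves a search through infinitely many handle decompositions. This leaves open whether there is a criterion that can always be evaluated. We show that there is none.

\begin{thm}\label{intro}
There is no algorithm that, given a compact, connected, 4-dimensional submanifold $D\subset\C^2$, decides whether $\inter D$ is smoothly isotopic to a domain of holomorphy. Nor is there one deciding whether $\inter D$ is topologically isotopic to a domain of holomorphy, or whether it is diffeomorphic, homeomorphic or homotopy equivalent to a Stein surface.
\end{thm}

Undecidability in dimension 4 goes back to Markov \cite{Ma}, and to Boone, Haken and Po\'enaru \cite{BHP} in the smooth category. See \cite{FHK} for an exposition and \cite{KLR} for recent progress. That work concerns recognizing a given closed manifold. We borrow its basic device, that homotopic circles in a 4-manifold are isotopic. Markov's standard manifolds are sums of copies of $S^2\times S^2$, and such summands can occur neither in $\C^2$ nor in a Stein surface, so we need a construction that creates no homology. In Stein theory, Seidel \cite{S} and McLean \cite{Mc} proved undecidability results for the symplectic classification of high-dimensional manifolds that are already given as Stein. We know of no earlier result of this kind for the existence of Stein structures in complex dimension 2, either abstract or ambient.

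Our examples come from altering the interior of one Stein domain $W\subset\C^2$ near a loop $w$. The alteration is undone by an isotopy in any manifold where $w$ is nullhomotopic. It therefore never changes $\C^2$, and it does not change $W$ if $w=1$ in $\pi_1(W)$. If $w$ has infinite order, it creates a loop that cannot be pushed to the boundary, which is impossible in a Stein domain. Using a group of Baumslag \cite{B}, we arrange that this new loop dies in every finite quotient.

Section~\ref{family} states the main theorem precisely and deduces Theorem~\ref{intro}. Section~\ref{apps} gives further consequences and describes a case that our method does not settle. Section~\ref{back} collects background, and Section~\ref{proof} contains the construction. Manifolds are smooth and oriented unless otherwise specified, and diffeomorphisms preserve orientation. A \emph{Stein domain} is a connected regular sublevel set of an exhausting strictly plurisubharmonic function on a Stein surface. In particular, it is compact, and its boundary is connected and strictly pseudoconvex.

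\section{A family of domains}\label{family}

By a \emph{compact domain} we mean a compact, connected, 4-dimensional submanifold of $\C^2$. As input to an algorithm, it is presented by a piecewise linear (PL) model: a finite simplicial complex in $\R^4$ with rational vertices. Such a model determines the domain up to smooth ambient isotopy (Section~\ref{back}). Let $\Halt\subset\N$ be the halting set, which is recursively enumerable but not recursive.

\begin{thm}\label{main}
There are a Stein domain $W\subset\C^2$ and a computable sequence of compact domains $W_k\subset\C^2$, $k\in\N$, with the following properties.
\begin{itemize}
\item[(a)] If $k\in\Halt$, then $W_k$ is smoothly ambiently isotopic to $W$.
\item[(b)] If $k\notin\Halt$, then $H^3(W_k;\Z[\pi_1(W_k)])\ne0$.
\item[(c)] For all $k$, the exterior $\C^2-\inter W_k$ is diffeomorphic to $\C^2-\inter W$. In particular, $\partial W_k$ is diffeomorphic to $\partial W$.
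\item[(d)] For all $k$, there is an epimorphism $r\colon\pi_1(W_k)\to\pi_1(W)$ through which every homomorphism from $\pi_1(W_k)$ to a finite group factors. For every $\Z[\pi_1(W)]$-module $A$, we have $H_*(W_k;r^*A)\cong H_*(W;A)$.
\end{itemize}
\end{thm}

By (d), the finite covers of $W_k$ correspond bijectively to those of $W$, and corresponding covers have isomorphic integral homology. Since the covers of $W$ are Stein, every finite cover of every $W_k$ passes the classical homological test: $H_3$ vanishes and $H_2$ is torsion-free.

\begin{proof}[Proof of Theorem~\ref{intro}]
If $k\in\Halt$, then $\inter W_k$ has all of the listed properties by (a). Each of these properties implies that $W_k$ is homotopy equivalent to a Stein surface, hence to a 2-complex \cite{AF}. The third cohomology of a 2-complex vanishes for all local coefficients. Thus, if $k\notin\Halt$, then $\inter W_k$ has none of the properties by (b). An algorithm for any one of them would decide membership in $\Halt$.
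\end{proof}

\section{Applications}\label{apps}

We first forget the embeddings.

\begin{cor}
There is no algorithm deciding whether a triangulated compact 4-manifold is diffeomorphic to a Stein domain, or whether it is diffeomorphic to a 2-handlebody. Both statements remain true for manifolds with a suitable fixed boundary.
\end{cor}

\begin{proof}
A Stein domain is a 2-handlebody, and a 2-handlebody is homotopy equivalent to a 2-complex. So each property holds for $W_k$ exactly when $k\in\Halt$. The boundary is fixed by Theorem~\ref{main}(c).
\end{proof}

Every open subset of $\C$ is a domain of holomorphy. This is the only dimension in which the isotopy problem is decidable.

\begin{cor}
For each $n\ge2$, there is no algorithm deciding whether the interior of a compact, $2n$-dimensional PL submanifold of $\C^n$ is smoothly isotopic to a domain of holomorphy.
\end{cor}

\begin{proof}
Let $R\subset\C$ be a polygonal annulus, and set $D_k=W_k\times R^{n-2}$. If $k\in\Halt$, then $\inter D_k$ is isotopic to the Stein open set $\inter W\times(\inter R)^{n-2}$. If $k\notin\Halt$, pull the coefficient system $\Lambda=\Z[\pi_1(W_k)]$ back to $D_k\simeq W_k\times T^{n-2}$. By the K\"unneth formula, $H^{n+1}(D_k;\Lambda)$ contains $H^3(W_k;\Lambda)\ne0$. Thus $D_k$ is not homotopy equivalent to an $n$-complex, or to any Stein $n$-manifold.
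\end{proof}

For strictly pseudoconvex domains in $\C^2$, we can determine the exact difficulty of the problem.

\begin{cor}
Let $\mathcal P$ be the set of PL models of compact domains that are ambiently isotopic to strictly pseudoconvex domains. Then $\mathcal P$ is recursively enumerable, and every recursively enumerable set is many-one reducible to it.
\end{cor}

\begin{proof}
The map $k\mapsto W_k$ reduces $\Halt$ to $\mathcal P$, so it suffices to enumerate $\mathcal P$. Consider pairs consisting of a rational cube $C\subset\R^4$ and a rational polynomial $p$. Require that $p>0$ on $\partial C$, and that at each zero of $p$ in $C$ we have $dp\ne0$ and the Levi form of $p$ is positive on the complex tangent line. These conditions are decidable by Tarski's theorem \cite{T}. By $C^2$-approximation of a defining function, every strictly pseudoconvex compact domain is ambiently isotopic to $C\cap\{p\le0\}$ for such a pair.

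A PL model of this set can be computed by interpolating $p$ on a sufficiently fine standard triangulation of $C$. The required mesh is computed from a positive lower bound for $|p|+|dp|$ and an upper bound for the first two derivatives of $p$ on $C$; cf.\ \cite{BW}. Now search through all pairs $(C,p)$, all PL models $D$, and all orientation-preserving simplicial isomorphisms between subdivisions of large cubes that carry $D$ onto the model for $(C,p)$. This lists exactly the members of $\mathcal P$.
\end{proof}

Thus a positive answer always has a finite certificate. A negative answer need not have one.

\begin{cor}
Let $\mathcal O$ be a recursively enumerable set of PL models, none of which lies in $\mathcal P$. Then there are infinitely many $k$ for which $W_k\notin\mathcal O$, although $W_k$ is not even homotopy equivalent to a Stein surface.
\end{cor}

\begin{proof}
The set $\{k\mid W_k\in\mathcal O\}$ is a recursively enumerable subset of $\N-\Halt$. If it omitted only finitely many elements of $\N-\Halt$, then $\Halt$ would be recursive.
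\end{proof}

For example, $\mathcal O$ could consist of the domains excluded by any computable list of obstructions. It could also consist of all domains that can be proved to lie outside $\mathcal P$ in a fixed sound, recursively axiomatized theory.

The obstruction in Theorem~\ref{main}(b) is homotopy-theoretic. This is why one family handles the smooth and topological problems together. It also means that we do not isolate the framing condition peculiar to dimension 4, and we leave the following question unanswered.

\begin{ques}
Is it decidable whether a compact 4-manifold that is given as a 2-handlebody admits a Stein structure?
\end{ques}

\section{Background: models, boundaries and groups}\label{back}

In dimensions at most 4, PL manifolds have smoothings that are unique up to diffeomorphism, and the same holds relative to a bicollared hypersurface \cite{HM}. We therefore pass freely between smooth and PL pairs $(B,D)$, where $B$ is a 4-ball containing the compact domain $D$ in its interior. Any two orientation-preserving embeddings of $B$ into $\R^4$ are ambiently isotopic, by the disk theorem \cite{P}. Hence the oriented diffeomorphism type of $(B,D)$ determines $D\subset\C^2$ up to ambient isotopy. If two finite simplicial pairs are PL homeomorphic, a PL homeomorphism can be found by searching through their subdivisions.

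The obstruction we use is a consequence of duality.

\begin{lem}\label{duality}
Let $M$ be a compact, connected 4-manifold with nonempty connected boundary, and let $\Gamma=\pi_1(M)$. If $\pi_1(\partial M)\to\Gamma$ is not onto, then $H^3(M;\Z[\Gamma])\ne0$.
\end{lem}

\begin{proof}
Let $\widetilde M$ be the universal cover. Poincar\'e--Lefschetz duality gives
$$H^3(M;\Z[\Gamma])\cong H_1(\widetilde M,\partial\widetilde M;\Z)\cong\widetilde H_0(\partial\widetilde M;\Z).$$
The components of $\partial\widetilde M$ correspond to the cosets of the image of $\pi_1(\partial M)$, so there are at least two of them.
\end{proof}

The Novikov--Boone theorem \cite[Chapter~12]{R} provides a finitely presented group $G_0$ and a computable sequence of words $v_k$ such that $v_k=1$ in $G_0$ exactly when $k\in\Halt$. Set
$$G=G_0*\langle s\rangle,\qquad w_k=v_ksv_k^{-1}s^{-1}.$$
By the normal form for free products,
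\begin{equation}\label{words}
w_k=1\ \text{ if } k\in\Halt,\qquad w_k\text{ has infinite order if } k\notin\Halt.
\end{equation}

We also need the group introduced in \cite{B}:
$$L=\langle t,a\mid (tat^{-1})\,a\,(tat^{-1})^{-1}=a^2\rangle.$$
For completeness, we recall the short proof of its relevant properties.

\begin{lem}[Baumslag]\label{baum}
In $L$, the element $t$ has infinite order and $a\notin\langle t\rangle$. Every homomorphism from $L$ to a finite group kills $a$.
\end{lem}

\begin{proof}
Both generators of $\langle a,b\mid bab^{-1}=a^2\rangle$ have infinite order, as one sees by letting them act on $\R$ by $x\mapsto x+1$ and $x\mapsto2x$. The group $L$ is the HNN extension of this group with $tat^{-1}=b$, so $a\ne1$ in $L$. The homomorphism $L\to\Z$ sending $t$ to 1 and $a$ to 0 now proves the first sentence.

In a finite quotient, $a$ and $b$ have the same order $m$. Then $a=b^mab^{-m}=a^{2^m}$, so $m$ divides $2^m-1$. Suppose $m>1$, and let $q$ be its least prime factor. Then $q$ is odd, and the order of 2 modulo $q$ divides both $m$ and $q-1$. These numbers are relatively prime, giving the contradiction $2\equiv1\pmod q$.
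\end{proof}

\section{Proof of the main theorem}\label{proof}

We begin with the fixed Stein domain.

\begin{prop}\label{base}
There is a Stein domain $W\subset\C^2$ with an injective homomorphism $G\to\pi_1(W)$.
\end{prop}

\begin{proof}
We first embed a 2-handlebody $H$ with fundamental group $G$ in $\C^2$, by the cancellation method used in \cite[Corollary~3.4]{G2}. Draw a dotted unlink representing the generators of $G$, together with curves in its complement representing the relators. Change crossings among the latter curves until they form an unlink when the dotted circles are erased. This does not change their homotopy classes in the complement of the dotted circles. Attach 0-framed 2-handles along them to obtain $H$. Adding a 0-framed meridian to each dotted circle cancels the 1-handles and leaves a 0-framed unlink. Adding 3-handles then produces the 4-ball, so $H$ embeds in $\C^2$.

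By \cite[Corollary~1.2]{G3}, quoted in the introduction, $\inter H$ is topologically isotopic to a Stein open set $U\subset\C^2$. The image of a slightly smaller copy of $H$ is a compact, connected subset $K\subset U$ for which $G\cong\pi_1(K)\to\pi_1(U)$ is an isomorphism. Choose an exhausting strictly plurisubharmonic function on $U$ and a regular sublevel set containing $K$ in its interior. Let $W$ be the component containing $K$. The above isomorphism factors through $\pi_1(W)$, giving the required injection.
\end{proof}

Next we define the alteration. Let $M$ be a compact, connected 4-manifold, and let $w$ be a based loop in its interior. Form the interior connected sum $M\#(S^1\times S^3)$, whose fundamental group is $\pi_1(M)*\langle a\rangle$. Choose a framed embedded circle in its interior representing
$$\gamma_w=(waw^{-1})\,a\,(waw^{-1})^{-1}a^{-2}.$$
Let $M_w$ be the result of surgery on this circle. The manifolds $M$ and $M_w$ agree near their boundaries, and
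\begin{equation}\label{group}
\pi_1(M_w)=\bigl(\pi_1(M)*\langle a\rangle\bigr)/\langle\!\langle\gamma_w\rangle\!\rangle.
\end{equation}
The next three propositions hold for any choice of circle and framing.

\begin{prop}\label{trivial}
If $w=1$ in $\pi_1(M)$, then there is a diffeomorphism $M_w\to M$ that is the identity near the boundary.
\end{prop}

\begin{proof}
In this case, $\gamma_w=a^{-1}$. The surgery circle is therefore homotopic, up to orientation, to $S^1\times\{\mathrm{pt}\}$ in the second summand. Homotopic circles in a 4-manifold are ambiently isotopic by general position, and the isotopy can be supported in the interior.

Surgery on $S^1\times\{\mathrm{pt}\}\subset S^1\times S^3$ gives $S^4$ for either framing. Indeed, the product framing gives $(S^1\times D^3)\cup(D^2\times S^2)=S^4$, and the two framings are interchanged by rotating the $S^3$-factor about the given point once as we traverse $S^1$. Thus $M_w$ is diffeomorphic to $M\#S^4$, and hence to $M$, relative to a neighborhood of the boundary.
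\end{proof}

\begin{prop}\label{nontrivial}
Suppose that $\partial M$ is nonempty and connected, and that $w$ has infinite order in $\pi_1(M)$. Then $H^3(M_w;\Z[\pi_1(M_w)])\ne0$.
\end{prop}

\begin{proof}
By \eqref{group} and Lemma~\ref{baum}, $\pi_1(M_w)$ is the amalgamated product
$$\pi_1(M)*_{\langle w\rangle=\langle t\rangle}L$$
over an infinite cyclic group. The two factors inject, and they intersect precisely in the amalgamated subgroup. Since $a\notin\langle t\rangle$, the element $a$ does not lie in the factor $\pi_1(M)$. The image of $\pi_1(\partial M_w)$ does lie in that factor. Apply Lemma~\ref{duality}.
\end{proof}

\begin{prop}\label{invisible}
For any $w$, setting $a=1$ defines an epimorphism $r\colon\pi_1(M_w)\to\pi_1(M)$. Every homomorphism from $\pi_1(M_w)$ to a finite group factors through $r$. Furthermore, $H_*(M_w;r^*A)\cong H_*(M;A)$ for every $\Z[\pi_1(M)]$-module $A$.
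\end{prop}

\begin{proof}
The word $\gamma_w$ becomes trivial when $a=1$, so $r$ is defined, and its kernel is the normal closure of $a$. There is a homomorphism $L\to\pi_1(M_w)$ sending $t$ to $w$ and $a$ to $a$. By Lemma~\ref{baum}, $a$ dies in every finite quotient of $\pi_1(M_w)$. This proves the factorization statement.

Let $Z$ be the 5-dimensional cobordism rel boundary from $M$ to $M_w$, obtained from $M\times I$ by attaching a 1-handle and then a 2-handle along $\gamma_w$. Its fundamental group is also given by \eqref{group}, so $r$ defines local coefficients in $\Lambda=\Z[\pi_1(M)]$ on $Z$. The handle complex of $(Z,M)$ is $\Lambda\to\Lambda$, in degrees 2 and 1. For suitable bases, its differential is the Fox derivative
$$r\Bigl(\frac{\partial\gamma_w}{\partial a}\Bigr)=w+1-w-2=-1.$$
Thus this complex is contractible. Turning $Z$ upside down shows that the handle complex of $(Z,M_w)$ is its dual, which is also contractible. Consequently, both inclusions $M\subset Z\supset M_w$ induce isomorphisms on homology with coefficients in any $\Lambda$-module.
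\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $W$ from Proposition~\ref{base}, and choose a closed round ball $B\subset\C^2$ containing it in its interior. Regard the words $w_k$ as loops in $W$. Since $G\to\pi_1(W)$ is injective, \eqref{words} holds in $\pi_1(W)$.

Performing the alteration along $w_k$ inside $W$ changes the pair $(B,W)$ into a pair $(B_{w_k},W_{w_k})$. The ball is simply connected, so Proposition~\ref{trivial} gives a diffeomorphism $B_{w_k}\to B$ that is the identity near $\partial B$, for every $k$. Let $W_k\subset B\subset\C^2$ be the image of $W_{w_k}$. By the disk theorem, its ambient isotopy class is independent of the chosen diffeomorphism.

If $k\in\Halt$, apply Proposition~\ref{trivial} to $W$ itself. The resulting diffeomorphism $W_{w_k}\to W$ extends by the identity to a diffeomorphism $B_{w_k}\to B$. For this choice we have $W_k=W$, proving (a). If $k\notin\Halt$, Proposition~\ref{nontrivial} gives (b). The alteration leaves $\C^2-\inter W$ untouched, which gives (c). Proposition~\ref{invisible} gives (d).

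It remains to compute PL models of the domains $W_k$. Fix a triangulation of $(B,W)$, a triangulation of its connected sum with $S^1\times S^3$ inside $W$, and edge loops representing $a$ and the generators of $G$. These are finitely many data, independent of $k$, so they can be built into the algorithm. Given $k$, compute the word $\gamma_{w_k}$ and its edge loop. Search for a subdivision containing an embedded circle in the interior of $W\#(S^1\times S^3)$, a simplicial homotopy in that manifold from the edge loop to the circle, and a PL identification of a neighborhood of the circle with $S^1\times D^3$. These objects exist and can be verified finitely, so the search ends. Replacing the neighborhood by $D^2\times S^2$ gives a triangulation of $(B_{w_k},W_{w_k})$ for some choice of framing.

Finally, search for an orientation-preserving PL homeomorphism of this pair with a rational polyhedral pair $(C,D)$, where $C\subset\R^4$ is a cube. We have shown that $B_{w_k}$ is a ball whether or not $k\in\Halt$, so this search also ends for every $k$. Its output $D$ is a PL model of $W_k$.
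\end{proof}

\end{document}
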